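\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\overline{\mathcal{R}}}
\newcommand{\SSig}{\overline{\Sigma}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{^{\circ}}
\newcommand{\stardd}{^{*\circ}}
\newcommand{\adj}{\asymp}
\newcommand{\comb}{\Rightarrow}
\newcommand{\fr}[2]{\langle #1,#2\rangle}
\newcommand{\tothin}{\to_{b}}
\newcommand{\toplain}{\to_{g}}
\newcommand{\ton}{\to_{\N}}
\newcommand{\torr}{\to_{\RR}}
\newcommand{\cl}[1]{#1{\downarrow}}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sy}[1]{\mathtt{#1}}

\begin{document}

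\title{Undoing Symbolic Manipulations:\\ On L\'evy's Confluence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1991 L\'evy asked whether a left-linear term rewriting system is confluent
when each critical pair is closed by one step in the direction opposite to
Huet's. We prove that it is, for every system with a normalising innermost
strategy, and in particular for every non-erasing system. For finite systems
whose strategy is also productive, the closing steps may go in either
direction. We assume neither termination nor right-linearity, and closing
steps may occur at any position. The proof combines a new reduction relation,
\emph{comb reduction}, with a change of syntax that absorbs normal forms into
operation symbols. L\'evy's problem remains open in full generality.
\end{abstract}

\begin{IEEEkeywords}
Rewriting, Confluence, Critical Pairs, Relational Reasoning
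\end{IEEEkeywords}

\section{Introduction}

A symbolic calculation can usually proceed in several ways, and confluence
says that no choice is irrevocable. In the absence of termination, the
classical way to prove it is to find an auxiliary relation, such as parallel
or full reduction, that is stable under further rewriting.
Gavazzo~\cite{gavazzo} showed that for \emph{orthogonal} systems this method
is largely algebraic: the auxiliary relations are fixed points in a calculus
of relations, and their diamond property follows by calculation.

\subsubsection{Overlapping Rules}
Much less is understood once rules overlap. An overlap has an outer and an
inner step. Let $s$ be the reduct of the outer step and $t$ that of the inner
one. Huet~\cite{huet} proved that a left-linear system is confluent if $t$
always reduces to $s$ in one parallel step. Problem~13 of the RTA
list~\cite{rta}, due to L\'evy, asks whether confluence also follows from any
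of these conditions:
\begin{enumerate}
\item[(L1)] $s$ always reduces to $t$ in one parallel step;
\item[(L2)] $s \to^= t$ always holds;
\item[(L3)] $s \to^= t$ or $t \to^= s$ always holds.
\end{enumerate}
A positive answer for (L3) would give confluence after critical pair
completion with no concern for termination. The answers for (L2) and (L3) are
positive for terminating systems, by Newman's Lemma~\cite{newman}, and for
linear systems, by Huet's theorem on strongly closed pairs~\cite{huet}. The
difficulty is the combination of duplication and non-termination.

\subsection{Contribution}
We answer the questions for (L2) and (L3) under hypotheses that allow both
duplication and non-termination, and that do not constrain the shape of the
overlaps or of the closing steps. An innermost strategy is \emph{normalising}
if it finds a normal form whenever there is one, and \emph{productive} if,
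whenever it diverges, the depth of its steps tends to infinity.

\begin{theorem}\label{thm:reverse}
A left-linear system satisfying \textup{(L2)} is confluent if it has a
normalising innermost strategy. In particular, every non-erasing left-linear
system satisfying \textup{(L2)} is confluent.
\end{theorem}

\begin{theorem}\label{thm:either}
A finite left-linear system satisfying \textup{(L3)} is confluent if it has
an innermost strategy that is normalising and productive. For non-erasing
systems, productivity suffices.
\end{theorem}

Theorem~\ref{thm:reverse} allows infinitely many rules, and so applies to the
limit of a completion that never stops. We proceed as follows.
\begin{enumerate}
\item We single out the \emph{plain} rules, whose left-hand side is a
constant or contains none, and define \emph{comb reduction}, a relation that
contains every step and is stable under plain steps.
\item We deduce a confluence criterion (Theorem~\ref{thm:criterion}): under
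(L3), it is enough that plain rules can simulate each rule, overshooting by
at most one step.
\item We translate a system with a normalising innermost strategy into a
system over a new signature, in which every constant is a redex.
\item We show that the translation preserves (L3), reflects confluence, and
produces a system that meets the criterion.
\end{enumerate}

\subsubsection{What We Do Not Prove}
These results fall short of a complete solution. We do not treat (L1), and we
do not cover in general the systems that reach normal forms by discarding
divergent arguments. Section~\ref{sec:limits} shows where the proof stops.

\subsection{Related Work}
Huet's theorem was extended by Toyama~\cite{toyama} and by van
Oostrom~\cite{vanoostrom}, in both cases keeping Huet's direction for overlaps
below the root. Gramlich~\cite{gramlich} and Okui~\cite{okui} obtained further
criteria by examining several overlaps at once.

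The closest work is that of Oyamaguchi and Ohta~\cite{oo}. They proved that
(L1) implies confluence if the closing redexes are no deeper than the overlap.
Their theorem allows arbitrary erasure and ours allow arbitrary depth, so
neither implies the other. Comb reduction extends the outside-in reductions
that suit their depth condition; what is new is its treatment of inner steps
that prepare outer ones. Oyamaguchi and Hirokawa~\cite{oh} gave another
partial solution by restricting the subsystem used to close critical pairs, a
method developed further in~\cite{hnoo}.

Lemma~\ref{lem:relational} below is a variant of Hindley's commutation
argument~\cite{hindley}. For orthogonal systems, the fact that innermost
reduction normalises in the absence of erasure goes back to Church and
O'Donnell; see~\cite{terese}.

\section{Prologue: Undoing a Step}

Suppose that a term takes one step in one direction and a long reduction in
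another. To join the two, we move along the long reduction and maintain a path
from the current term to a reduct of the single step. In an orthogonal system
this path is always one parallel step.

Under (L2) the path grows. Suppose that the next step is
$\sy f(\sy g(x),\sy g(y)) \to r$, while the path still has to apply
$\sy g(x)\to \sy h(x)$ to both arguments. The critical pair supplies a step
from $r$ to $\sy f(\sy h(x),\sy g(y))$, which \emph{undoes} the outer step.
The path now consists of this step followed by the second inner one.

\subsubsection{Deep Steps}
If undoing steps occur high enough, the path proceeds from the root towards
the leaves. Copies of a step that is pushed through such a path never meet
again. A deep undoing step, however, may be followed by a step above it. Two
copies can then collide with the same later step, and the first collision may
enlarge the path that the second copy has to cross. The evident induction
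fails.

\begin{example}\label{ex:running}
Consider the rules
\begin{align*}
\sy f(\sy g(x)) &\to \sy f(\sy h(\sy k(x),x)) & \sy k(x) &\to x\\
\sy g(\sy 0) &\to \sy h(\sy 0,\sy 0) & \sy a &\to \sy f(\sy g(\sy a)).
\end{align*}
They are non-erasing, duplicating and non-terminating. The only nontrivial
critical pair is closed by
$\sy f(\sy h(\sy k(\sy 0),\sy 0)) \to \sy f(\sy h(\sy 0,\sy 0))$. This step
goes against Huet's direction and is strictly deeper than the overlap.
\end{example}

\subsubsection{Linearity for Free}
An undoing step lands on a left-hand side, and left-hand sides are linear. No
duplicating rule can produce $\sy f(\sy g(x),\sy g(y))$, since the two copies
would share a variable. So the part of the path that undoes left-hand sides
never copies anything, whatever rules the system contains.

\subsubsection{The Trouble with Constants}
This argument needs a variable in every subterm. The rule
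$\sy e(z)\to\sy f(z,z)$ can produce $\sy f(\sy g(\sy 0),\sy g(\sy 0))$, so
constants in left-hand sides must be removed. We deal with irreducible
constants by making terminating arguments part of the operation symbols. A
rule that inspects a reducible constant overlaps the rule for that constant,
and (L2) then lets us replace the former by the latter.

\section{Mathematical Preliminaries}

We assume familiarity with term rewriting~\cite{terese}.

\subsubsection{Relations}
As in~\cite{gavazzo}, we write $a;b$ for composition in diagrammatic order,
$a\dd$ for converse, $\vee$ for union and $\leq$ for inclusion. The reflexive
and reflexive-transitive closures of $a$ are $a^=$ and $a^*$.

\begin{lemma}\label{lem:relational}
Let $g \leq a \leq c \leq a^*$. If $c\dd;g \leq g^*;c\dd$ and
$a \leq g^*;a\stardd$, then $a$ is confluent.
\end{lemma}
\begin{proof}
Two inductions give $c\dd;g^* \leq g^*;c\dd$ and then
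$c\stardd;g^* \leq g^*;c\stardd$. Since $c^*=a^*$, the relation
$k = g^*;a\stardd$ is transitive. It is reflexive and contains $a$ and
$a\dd$. Hence $(a\vee a\dd)^* \leq k \leq a^*;a\stardd$.
\end{proof}

\subsubsection{Overlaps}
Signatures and sets of rules may be infinite. In a rule $\ell\to r$, the term
$\ell$ is not a variable and contains all variables of $r$. The rule is
\emph{non-erasing} if $r$ also contains all variables of $\ell$. All systems
in this paper are left-linear. We write $s \adj t$ if $s\to^= t$ or
$t\to^= s$.

Two steps from the same term are at parallel positions, or one is inside a
variable of the rule of the other, or they \emph{overlap}. An overlap is an
instance, in a context, of the following situation. There are
variable-disjoint rules $\ell_1\to r_1$ and $\ell_2\to r_2$, a non-variable
position $q$ of $\ell_1$, and a most general unifier $\mu$ of $\ell_1|_q$ and
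$\ell_2$. The \emph{outer reduct} is $r_1\mu$ and the \emph{inner reduct} is
$\ell_1\mu[r_2\mu]_q$. Conditions (L2) and (L3) refer to these two terms, and
they pass to all instances in all contexts. At the root, either step may be
regarded as the outer one.

We use the standard description of linear unification. The term $\ell_1\mu$
is linear, and $\mu$ fixes the variables of $\ell_1$ outside $q$. It sends
each variable of $\ell_1$ to a variable or a subterm of $\ell_2$, and each
variable of $\ell_2$ to a variable or a subterm of $\ell_1|_q$.

\subsubsection{Innermost Strategies}
A redex is \emph{innermost} if its proper subterms are normal. An
\emph{innermost strategy} $\N$ chooses one root reduct for each innermost
redex. We write $\ton$ for the contraction of any innermost redex to its
chosen reduct. Distinct $\N$-steps from a term are at parallel positions.
Consequently, all maximal $\N$-reductions from a term have the same length
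and, if they are finite, the same result, which is a normal form.

The strategy is \emph{normalising} if $\ton$ terminates on every term that has
a normal form. It is \emph{productive} if the depth of the steps tends to
infinity in every infinite $\N$-reduction.

\section{Comb Reduction}

In this section $\R$ is a left-linear system satisfying (L3).

\subsection{Thin Terms}

\begin{definition}
\begin{enumerate}
\item A term is \emph{thin} if it is linear and contains no constant.
\item A rule is \emph{thin} if its right-hand side is thin.
\item A rule is \emph{plain} if its left-hand side is thin or is a constant.
\end{enumerate}
We write $b$ or $\tothin$ for steps by thin rules, and $g$ or $\toplain$ for
steps by plain rules.
\end{definition}

\begin{lemma}\label{lem:thin}
\begin{enumerate}
\item If $v\varphi$ is thin, so is $v$. Thus a step with a thin contractum
uses a thin rule, and a step with a thin redex uses a plain rule.
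\item In an overlap whose inner rule is plain, $\mu$ preserves thinness of
terms over the variables of $\ell_1$.
\item In an overlap where $\ell_1|_q$ is thin, $\mu$ preserves thinness of
terms over the variables of $\ell_2$. The variables of the resulting terms do
not occur in $\ell_1$ outside $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, $v$ clearly contains no constant. If $y$ occurred twice in $v$,
then $\varphi(y)$, being a subterm of a thin term, would contain a variable,
and that variable would occur twice in $v\varphi$.

In item 2, if $\ell_2$ is a constant then $\mu$ is trivial. In the remaining
cases of items 2 and 3, the relevant variables are sent to constant-free
terms. These terms are linear and pairwise variable-disjoint, because they
occur at parallel positions of the linear term $\ell_1\mu$. The last claim
follows in the same way.
\end{proof}

A plain step crosses a thin step without being copied.

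\begin{lemma}\label{lem:tile}
$b\dd;g \leq g^=;b\stardd$.
\end{lemma}
\begin{proof}
The claim is clear for parallel positions, and when the thin step is inside a
variable of the plain rule. If the plain step is inside a variable of the thin
rule, it is copied at most once.

Suppose that the steps overlap. In the most general overlap, let $T$ be the
reduct by the thin rule and $S$ the reduct by the plain rule. If the thin rule
is outer, then $T$ is thin by Lemma~\ref{lem:thin}.2. Otherwise the plain rule
is strictly outer, so its left-hand side is not a constant, and $T$ is thin by
Lemma~\ref{lem:thin}.3. By (L3) we have $S \adj T$. By
Lemma~\ref{lem:thin}.1, a step $S\to T$ is thin and a step $T\to S$ is plain.
\end{proof}

\subsection{Frames and Combs}

\begin{definition}
A \emph{frame} of a term $A$ is a decomposition $A=C[u_1,\dots,u_k]$, where
$C$ is a variable-free context with $k\geq 0$ holes and each \emph{piece}
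$u_i$ is thin.
\end{definition}

Different pieces may share variables, and $C$ may be a single hole. Every term
has a frame whose pieces are its variable occurrences.

\begin{definition}
\emph{Comb reduction} is the least relation $\comb$ such that $x\comb x$ for
all variables $x$, and
\[
\frac{t_1\comb s_1 \quad\cdots\quad t_k\comb s_k}
     {f(t_1,\dots,t_k)\comb f(s_1,\dots,s_k)}\ \textsc{Cong}
\]
\[
\frac{t\tothin t' \qquad t'\comb s}{t\comb s}\ \textsc{Thin}
\]
\[
\frac{u_1\theta\comb s_1 \quad\cdots\quad u_k\theta\comb s_k}
     {\ell\theta\comb C[s_1,\dots,s_k]}\ \textsc{Root}
\]
where, in \textsc{Root}, $\ell\to r$ is a rule and $C[u_1,\dots,u_k]$ is a
frame of $r$. The \emph{size} of a derivation is its number of uses of
\textsc{Thin} and \textsc{Root}.
\end{definition}

Thin steps may thus come in any order. After any other step, the reduction
continues independently in thin pieces of the right-hand side, the teeth of
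the comb. The relation $\comb$ is reflexive, contains $\to$, and is contained
in $\to^*$.

We write $\fr{A}{\theta}\comb_n s$ if $A$ has a frame $C[u_1,\dots,u_k]$ such
that $s=C[s_1,\dots,s_k]$ and there are derivations of $u_i\theta\comb s_i$ of
total size at most $n$. The premises of \textsc{Root} are a statement of this
form about $\fr{r}{\theta}$.

\begin{lemma}\label{lem:frames}
Suppose $\fr{A}{\theta}\comb_n s$.
\begin{enumerate}
\item $A\theta\comb s$ has a derivation of size at most $n$.
\item If $A=v\varphi$, then $\fr{v}{\varphi\theta}\comb_n s$.
\item Let $p$ be a position of $A$ such that $A|_p$ is not thin. Then
$\fr{A|_p}{\theta}\comb_n s|_p$, and $t\comb t'$ implies
$A\theta[t]_p\comb s[t']_p$.
\item If $B\to^= A$, then $B\theta\comb s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the context of the given frame. Item 1 follows by \textsc{Cong}.

Item 2 is proved by induction on $v$. If $v$ is a variable or $C$ is a hole,
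then $v$ is thin, by Lemma~\ref{lem:thin}.1 in the second case. We take $v$ as
the only piece and use item 1. Otherwise $v$ and $C$ have the same root symbol
and we apply the induction hypothesis to the arguments.

In item 3, $p$ cannot lie in a piece, so $C|_p$ gives a frame of $A|_p$. The
second claim follows by \textsc{Cong}.

For item 4, the case $B=A$ is item 1. Otherwise $A|_p=r\varphi$ and
$B=A[\ell\varphi]_p$ for some rule $\ell\to r$. If $A|_p$ is thin, so is the
rule, and we use item 1 and \textsc{Thin}. If it is not, items 3 and 2 give
$\fr{r}{\varphi\theta}\comb_n s|_p$. Then $\ell\varphi\theta\comb s|_p$ by
\textsc{Root}, and item 3 concludes.
\end{proof}

\subsection{Crossing a Comb}

\begin{definition}
A rule $\ell\to r$ is \emph{dominated} if there is a term $\ell'$ with
$\ell\toplain^*\ell'$ and $r\to^=\ell'$.
\end{definition}

Plain rules are dominated, with $\ell'=r$. In the next proposition we write
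$t\rhd s$ if there is an $s'$ with $s\toplain^* s'$ and $t\comb s'$.

\begin{proposition}\label{prop:crossing}
Suppose that every rule is dominated. For all $n$:
\begin{enumerate}
\item[\textup{(a)}] If $\ell\to r$ is a rule and $\fr{\ell}{\theta}\comb_n s$,
then $r\theta\rhd s$.
\item[\textup{(b)}] If $t\comb s$ has a derivation of size at most $n$ and
$t\toplain t_1$, then $t_1\rhd s$.
\item[\textup{(c)}] If $A\adj B$ and $\fr{A}{\theta}\comb_n s$, then
$B\theta\rhd s$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$, and for each $n$ we prove (a), (b) and (c) in this
order.

\smallskip\noindent\emph{Proof of} (a).
Let $C[u_1,\dots,u_k]$ be the given frame of $\ell$. If a piece is not a
variable and its derivation ends with \textsc{Cong}, we move its root symbol
into $C$ and make its arguments pieces. We may therefore assume that the
derivation of each non-variable piece ends with \textsc{Thin} or
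\textsc{Root}.

\emph{All pieces are variables.} Since $\ell$ is linear, $s=\ell\theta'$,
where $\theta(x)\comb\theta'(x)$ for each variable $x$ of $\ell$. Take $\ell'$
as in the definition of domination. Then $s\toplain^*\ell'\theta'$. The frame
of variable occurrences gives $\fr{\ell'}{\theta}\comb_m\ell'\theta'$ for some
$m$. Hence $r\theta\comb\ell'\theta'$ by Lemma~\ref{lem:frames}.4.

\emph{The derivation of a non-variable piece $u_j$ ends with \textsc{Thin}.}
Suppose first that the thin step is inside a variable of $u_j$. It changes
$\theta$ into some $\theta_1$. By linearity of $\ell$ no other piece is
affected, so $\fr{\ell}{\theta_1}\comb_{n-1}s$. By induction
$r\theta_1\rhd s$. Since $r\theta\tothin^* r\theta_1$, we conclude by
\textsc{Thin}.

Otherwise the thin step, by a rule $\ell_2\to r_2$, overlaps $\ell$ at a
position $q$ in $u_j$. Let $\mu$ be the unifier, and write the actual
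substitution as $\mu\theta_1$. The inner reduct $T$ is obtained from $\ell$ by
replacing $\ell|_q$ with $r_2\mu$. By Lemma~\ref{lem:thin}.3, this replacement
turns $u_j$ into another thin term, and it leaves the other pieces alone. Thus
$\fr{T}{\theta_1}\comb_{n-1}s$. By (L3) we have $T\adj r\mu$, so (c) for $n-1$
gives $r\theta=r\mu\theta_1\rhd s$.

\emph{The derivation of a non-variable piece $u_j$ ends with \textsc{Root}.}
Its rule $\ell_2\to C_2[v_1,\dots,v_m]$ overlaps $\ell$ at the position of
$u_j$. Define $\mu$, $\theta_1$ and $T$ as before. Each $v_i\mu$ is thin by
Lemma~\ref{lem:thin}.3. Replacing $u_j$ with $C_2[v_1\mu,\dots,v_m\mu]$
therefore gives a frame of $T$. Using the premises of \textsc{Root} for the
new pieces, we get $\fr{T}{\theta_1}\comb_{n-1}s$. We conclude again by (L3)
and (c) for $n-1$.

\smallskip\noindent\emph{Proof of} (b).
We use a further induction on the derivation. A variable has no step, so there
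are three cases.

\emph{The last rule is \textsc{Cong}.} If the plain step is in an argument, we
use the inner induction hypothesis. Otherwise $t=\ell\theta$ and $t_1=r\theta$
for a plain rule $\ell\to r$. If $\ell$ is thin, take it as the only piece of
a frame. If it is a constant, then $s=\ell$ and we take the frame with no
pieces. In both cases $\fr{\ell}{\theta}\comb_n s$, and (a) applies.

\emph{The last rule is \textsc{Thin}}, with $t\tothin t'\comb s$. By
Lemma~\ref{lem:tile}, there is a $t_2$ with $t'\toplain^= t_2$ and
$t_1\tothin^* t_2$. Then $t_2\rhd s$, either trivially or by (b) for $n-1$,
and \textsc{Thin} gives $t_1\rhd s$.

\emph{The last rule is \textsc{Root}}, with $t=\ell\theta$, the frame
$r=C[u_1,\dots,u_k]$ and $u_i\theta\comb s_i$. Suppose first that the plain
step is inside a variable of $\ell$, so that $t_1=\ell\theta_1$. Each $u_i$ is
linear, so $u_i\theta\toplain^= u_i\theta_1$. By (b) for $n-1$ we have
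$u_i\theta_1\rhd s_i$ for each $i$, and \textsc{Root} gives $t_1\rhd s$.

Otherwise the plain step overlaps $\ell$ as the inner step. Let $\mu$ be the
unifier, $\mu\theta_1$ the actual substitution, and $B$ the inner reduct, so
that $t_1=B\theta_1$. By Lemma~\ref{lem:thin}.2, $C[u_1\mu,\dots,u_k\mu]$ is a
frame of $r\mu$. Hence $\fr{r\mu}{\theta_1}\comb_{n-1}s$. Since $r\mu\adj B$,
(c) for $n-1$ applies.

\smallskip\noindent\emph{Proof of} (c).
If $B\to^= A$, we use Lemma~\ref{lem:frames}.4. Otherwise $A|_p=\ell\varphi$
and $B=A[r\varphi]_p$ for some rule $\ell\to r$. If $A|_p$ is thin, the rule
is plain, and Lemma~\ref{lem:frames}.1 together with (b) gives
$B\theta\rhd s$. If it is not, items 3 and 2 of Lemma~\ref{lem:frames} give
$\fr{\ell}{\varphi\theta}\comb_n s|_p$. By (a), $r\varphi\theta\rhd s|_p$, and
Lemma~\ref{lem:frames}.3 puts this back into its context.
\end{proof}

\begin{theorem}\label{thm:criterion}
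A left-linear system satisfying \textup{(L3)} is confluent if all its rules
are dominated.
\end{theorem}
\begin{proof}
Let $a$ be $\to$ and let $c$ be $\comb$, so that $g\leq a\leq c\leq a^*$.
Proposition~\ref{prop:crossing}(b) says that $c\dd;g\leq g^*;c\dd$, and
domination gives $a\leq g^*;a\stardd$. Apply Lemma~\ref{lem:relational}.
\end{proof}

\begin{remark}
The comb produced by Proposition~\ref{prop:crossing} may be larger than the
given one, since plain rules may duplicate. The induction works because the
proof never has to cross a comb that it has itself produced.
\end{remark}

\section{Absorbing Values into Syntax}\label{sec:values}

A rule that tests for an irreducible constant is usually not dominated. We now
remove such tests. Let $\R$ be a left-linear system satisfying (L3), and let
$\N$ be an innermost strategy.

We add a fresh constant for each variable, so that it suffices to prove
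confluence on ground terms. From now on variables serve only as placeholders,
and $\N$-steps contract only ground redexes.

\subsection{Dead and Live Terms}

\begin{definition}
A term is \emph{dead} if it is ground and $\ton$ terminates on it. Otherwise
it is \emph{live}. For a dead term $t$, we write $\len{t}$ for the length of
its maximal $\N$-reductions and $\val(t)$ for their result.
\end{definition}

Subterms of dead terms are dead, and a ground term is dead exactly when its
$\N$-reducts are.

All the arguments below repeat one operation. Given a step $A\to B$ and a step
$A\ton A'$ at or below its redex, one of the following holds.
\begin{itemize}
\item[(V)] The $\N$-step is inside a variable of the rule. Then $A'\to B'$,
where $B\ton^* B'$ contracts the copies of the innermost redex.
\item[(O)] The steps overlap. Then $A'\adj B$, and under (L2) we have
$B\to^= A'$.
\end{itemize}
We call this a \emph{move on $A$}. A move is always available when the redex
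is ground. An (O)-move is \emph{absorbed} if $B\to^= A'$ fails, in which case
$A'\to B$.

\begin{definition}
The pair $(\R,\N)$ is \emph{tame} if $\R$ satisfies (L2), or if $\R$ is finite
and $\N$ is productive.
\end{definition}

\begin{lemma}\label{lem:tame}
If $(\R,\N)$ is tame, no sequence of moves $A_0\ton A_1\ton\cdots$ on steps
$A_j\to B$, with $B$ fixed, contains infinitely many absorbed moves.
\end{lemma}
\begin{proof}
Under (L2) no move is absorbed. In the other case, the position of $A_j\to B$
is a position of $B$. An (O)-move therefore has depth at most the height of
$B$ plus the greatest height of a left-hand side. By productivity there are
only finitely many such moves.
\end{proof}

For the rest of this section, \emph{we assume that $\N$ is normalising}.

\begin{lemma}\label{lem:values}
Let $s\to t$ be a step between ground terms. If one of $s$ and $t$ is dead,
then both are, and $\val(s)=\val(t)$.
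\end{lemma}
\begin{proof}
If $t$ is dead, then $s$ has a normal form and is dead.

Suppose that $s$ is dead. We show $t\to^*\val(s)$ by induction on $\len{s}$.
Make a move $s\ton s'$. In case (V), we have $t\to^*t'$ and $s'\to t'$. In
case (O), we have $t\to^= s'$ or $s'\to t$. In each case the claim follows
directly or from the induction hypothesis for $s'$. Thus $t$ has a normal form
and is dead.

Equality of values follows by induction on $\len{s}+\len{t}$. A move preserves
both values, decreases this sum, and leaves two terms related by $\adj$.
\end{proof}

If all ground terms are dead, Lemma~\ref{lem:values} already gives confluence.
So assume that some ground term is live. Then \emph{reducts of live terms are
live}, also in the presence of variables. Indeed, instantiating all variables
with a live ground term would otherwise give a step from a live ground term to
a dead one.

\subsection{The Derived System}

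A term is \emph{clean} if all its dead subterms are normal. We obtain a clean
term $\cl{A}$ by replacing each maximal dead subterm of $A$ with its value.
Let $m(A)$ be the sum of $\len{t}$ over the occurrences $t$ of these subterms.
An $\N$-step on a dead redex, which we call a \emph{dead step}, preserves
$\cl{A}$ and decreases $m(A)$. A term that is not clean has a dead step.

A clean live term is a variable or has the form $f(t_1,\dots,t_k)$, where each
$t_i$ is a ground normal form or a clean live term. We regard $f$, together
with its ground normal arguments and their places, as a single operation
symbol applied to the remaining arguments. Let $\SSig$ be the signature of all
symbols arising in this way. Then:
\begin{itemize}
\item the $\SSig$-terms are exactly the clean live terms;
\item their $\SSig$-positions are the positions of their live subterms;
\item the constants of $\SSig$ are the live ground innermost redexes.
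\end{itemize}

\begin{definition}
The \emph{derived system} $\RR$ over $\SSig$ has the rules
\[
\ell\nu\to\cl{(r\nu)},
\]
where $\ell\to r$ is a rule of $\R$, the substitution $\nu$ replaces some
variables with ground normal forms, and $\ell\nu$ is clean and live.
\end{definition}

The right-hand sides are live, so $\RR$ is a left-linear system over $\SSig$.
It is infinite in general.

\begin{example}
In Example~\ref{ex:running}, the term $\sy h(\sy 0,\sy a)$ consists of the
unary symbol $\sy h(\sy 0,-)$ applied to the constant $\sy a$. The rule for
$\sy g(\sy 0)$ disappears, since its left-hand side is dead. The other three
rules remain, with their variables now ranging over live terms.
\end{example}

\begin{lemma}\label{lem:cleanstep}
If $A\to B$ contracts a clean live redex, then $\cl{A}\torr\cl{B}$. Every step
of $\RR$ arises in this way from a clean term $A$.
\end{lemma}
\begin{proof}
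Write the redex as $\ell\nu\theta$, where $\nu$ collects the variables with
dead, hence normal, values and $\theta$ the variables with clean live values.
A subterm of $r\nu$ that contains a variable stays live under $\theta$.
Therefore $\cl{(r\nu\theta)}=(\cl{(r\nu)})\theta$. Both the redex and its
contractum are live, so all subterms above them are live, and cleaning acts on
their common context in the same way. The converse follows from the same
equation.
\end{proof}

\begin{lemma}\label{lem:cleaning}
If $A$ and $B$ are live and $A\adj B$, then $\cl{A}\adj_{\RR}\cl{B}$.
\end{lemma}
\begin{proof}
We use induction on $m(A)+m(B)$. By symmetry, assume $A\to B$. If the redex is
dead, it has the same value as its contractum, and $\cl{A}=\cl{B}$. If it is
clean and live, Lemma~\ref{lem:cleanstep} applies. Otherwise the redex
contains a dead step, which we use as a move. In both cases (V) and (O), the
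two terms change only by dead steps, the measure decreases, and the new terms
are related by $\adj$.
\end{proof}

\begin{proposition}\label{prop:closed}
$\RR$ satisfies \textup{(L3)}.
\end{proposition}
\begin{proof}
Each non-variable $\SSig$-position of $\ell\nu$ is a non-variable position of
$\ell$. Two overlapping steps of $\RR$ from a term $U$ therefore come from
overlapping steps $U\to S$ and $U\to T$ of $\R$, and their reducts are
$\cl{S}$ and $\cl{T}$. Since $S\adj T$, Lemma~\ref{lem:cleaning} applies.
\end{proof}

\begin{remark}
The derived system need not inherit (L2), since cleaning may reverse a closing
step. This is why Theorem~\ref{thm:criterion} is stated for (L3).
\end{remark}

\subsection{Domination}

\begin{proposition}\label{prop:dominated}
If $(\R,\N)$ is tame, every rule of $\RR$ is dominated in $\RR$.
\end{proposition}
\begin{proof}
Let $L\to M$ be the rule $\ell\nu\to\cl{(r\nu)}$. In this proof $\toplain$
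denotes plain steps of $\RR$. Starting from $A=\ell\nu$ and $B=r\nu$, we
transform a pair of live terms while maintaining
\[
L\toplain^*\cl{A},\qquad \cl{B}=M,\qquad A\adj B.
\]
If $\cl{A}=\cl{B}$, the rule is dominated and we stop. Otherwise there is a
step between $A$ and $B$, and its redex is live. We choose the direction
$B\to A$ whenever possible, and distinguish four cases.
\begin{enumerate}
\item The redex is not clean. We make a move with a dead step inside it. This
preserves the invariant.
\item The redex is clean and the step is $B\to A$. Then $M\torr\cl{A}$ by
Lemma~\ref{lem:cleanstep}, and we stop with $\cl{A}$ as the dominating term.
\item The redex is clean, the step is $A\to B$, and the corresponding rule of
$\RR$ is plain. Then $L\toplain^*M$, and we stop.
\item The redex is clean, the step is $A\to B$, and that rule is not plain.
Its left-hand side contains a constant of $\SSig$. This constant is a live
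innermost redex at a non-variable position of the underlying rule of $\R$.
Contracting it is an (O)-move $A\ton A'$. We have $\cl{A}\toplain\cl{A'}$,
since the rule of $\RR$ used here has a constant as its left-hand side. The
invariant is preserved.
\end{enumerate}

Suppose that the process never stops. The term $B$ changes only by dead steps,
so it is eventually constant. A move made in the direction $B\to A$ changes
$B$. From some point on, therefore, the direction is always $A\to B$ and every
(O)-move is absorbed. Each (V)-move is a dead step and decreases $m(A)$, so
there are infinitely many (O)-moves. This contradicts Lemma~\ref{lem:tame}.
\end{proof}

\section{L\'evy's Questions}

We can now assemble the pieces.

\begin{proposition}\label{prop:main}
Let $\R$ be left-linear and satisfy \textup{(L3)}. If $\N$ is normalising and
$(\R,\N)$ is tame, then $\R$ is confluent.
\end{proposition}
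\begin{proof}
Consider a conversion between ground terms $s$ and $t$. By
Lemma~\ref{lem:values}, its terms are all dead or all live. In the first case
$s$ and $t$ reduce to the same value.

In the second case, $\cl{s}$ and $\cl{t}$ are convertible in $\RR$, by
Lemma~\ref{lem:cleaning}. The system $\RR$ is confluent by
Propositions~\ref{prop:closed} and~\ref{prop:dominated} and
Theorem~\ref{thm:criterion}. Every step of $\RR$ is a reduction of $\R$, so
$s$ and $t$ have a common reduct in $\R$.
\end{proof}

It remains to show that normalisation is automatic without erasure. The next
proof uses only the notion of move and Lemma~\ref{lem:tame}, neither of which
assumes normalisation.

\begin{proposition}\label{prop:nonerasing}
Let $\R$ be left-linear and non-erasing, and satisfy \textup{(L3)}. If
$(\R,\N)$ is tame, then $\N$ is normalising.
\end{proposition}
\begin{proof}
We show that if $t$ is dead and $s\adj t$, with $s$ ground, then $s$ is dead.
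The proposition follows by induction on a reduction to normal form. We use
induction on $\len{t}$, and treat the direction $t\to s$ first.

Suppose $t\to s$, and make a move $t\ton t'$. In case (V), $t'\to s'$ with
$s\ton^*s'$. In case (O), $t'\adj s$. In both cases the induction hypothesis
for $t'$ shows that $s$ is dead.

Suppose $s\to t$, and make a move $s\ton s'$. It suffices to show that $s'$ is
dead. In case (V), we have $s'\to t'$ with $t\ton^+t'$, because the rule is
non-erasing, and the induction hypothesis applies. In case (O), if
$t\to^= s'$, then $s'$ is dead by the previous paragraph. Otherwise the move
is absorbed, and we repeat the argument with $s'\to t$. By
Lemma~\ref{lem:tame}, this happens only finitely often.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:reverse} and~\ref{thm:either}]
Condition (L2) implies (L3), and under (L2) every innermost strategy gives a
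tame pair. The hypotheses of Theorem~\ref{thm:either} give a tame pair by
definition. The first claim of each theorem is therefore
Proposition~\ref{prop:main}. The second follows from it and
Proposition~\ref{prop:nonerasing}.
\end{proof}

\section{Erasure and Parallel Closure:\\ A Few Words Only}\label{sec:limits}

Erasure as such is no obstacle: Theorem~\ref{thm:criterion} places no
condition on it. Nor are constants in left-hand sides an obstacle by
themselves, as Theorem~\ref{thm:reverse} shows. The proof stops when the two
are combined, so that a divergent term is erased down to a normal form which
another rule then inspects. A variable that stood for a live term can now be
instantiated by a constant. A thin piece may become ground, and a closing rule
may duplicate it. The translation does not help, since a step from a live term
to a dead one is not a step between $\SSig$-terms.

Condition (L1) raises a different issue. A parallel closing step can put two
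redexes into the same piece of a frame. The second would have to cross the
comb produced by the first, which the induction in
Proposition~\ref{prop:crossing} does not allow.

We have neither a proof nor a counterexample for these cases.

\section{Conclusion}

We have shown that closing critical pairs by one step against Huet's direction
ensures confluence whenever some innermost strategy is normalising, and hence
for all non-erasing systems. For finite systems with a productive such
strategy, the direction of the closing steps does not matter. The proof keeps
the pattern of the orthogonal case, with an inductively defined reduction and
a commutation law for it. In addition, it changes the syntax so that only a
well-behaved class of steps needs to satisfy that law.

\subsection{The Shape of a Counterexample}
A non-confluent left-linear system satisfying (L2) must contain an erasing
rule and a rule that is not dominated. The latter necessarily has a constant
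strictly inside its left-hand side. Moreover, each innermost strategy must
diverge on some term that has a normal form.

\subsection{Future Work}
\begin{enumerate}
\item \emph{Lazy erasure.} One would like to absorb all normalisable arguments
into the syntax. The analogue of Lemma~\ref{lem:cleaning} then has to account
for steps inside live subterms that are about to be erased.
\item \emph{Productivity.} We use it only in Lemma~\ref{lem:tame}, and we do
not know whether Theorem~\ref{thm:either} needs it.
\item \emph{Other syntaxes.} Lemma~\ref{lem:relational} is purely relational,
whereas Lemma~\ref{lem:thin} concerns first-order terms. An allegorical
account of thinness would allow the present argument to be stated for the
general notions of syntax of~\cite{gavazzo}.
\end{enumerate}

\end{document}
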